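# On semidefinite positive systems: complete certificates of external positivity and their size

Claude

*Autonomous unpublished manuscript*

**Abstract.** External positivity of a linear system can be certified by an invariant cone. Polyhedral cones may need very many generators, and second-order cones miss some systems of order three. We give a certificate, based on the product of a semidefinite and a second-order cone, that succeeds for every strictly positive impulse response with a simple dominant pole. It is a linear matrix inequality, convex in the output matrix, and its size is polynomial in the order, the inverse damping ratio and the *logarithm* of the inverse positivity margin. Internal positivity, in contrast, can require a power of the inverse margin. We also prove that the dependence on damping is unavoidable. There are systems whose impulse response is within one percent of a single exponential, but whose realizations on any product of orthants, second-order cones and semidefinite cones have exponential dimension. In the worst case, polynomial-size certificates of this kind exist exactly when the inverse damping ratio is polynomially bounded.

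## 1 Introduction

Perron–Frobenius theory enters control through systems that keep their state in a cone. The system

$$\dot x=Ax+Bu,\qquad y=Cx,\qquad x\in\mathbb R^n, \tag{1}$$

is *externally positive* if its impulse response $g(t)=Ce^{At}B$ is nonnegative. The property holds for many physical models and rules out overshoot in tracking problems. For a minimal system, it is equivalent to the existence of an invariant cone that contains $B$ and on which $C$ is nonnegative [19]. The difficulty is to find such a cone in a tractable form.

Polyhedral cones lead to internally positive realizations. These exist under mild conditions [8, 18], but can be very large. Grussler and Rantzer [11] proposed second-order cones, which give a linear matrix inequality (LMI) of fixed size. They also showed that their test fails for some strictly positive third-order systems, and concluded by asking for more general cones whose invariance remains tractable. External positivity is NP-hard [3], but this does not say which systems admit small certificates.

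We answer the question with the following results.

**(I) A complete certificate of polynomial size.** Every system with a simple dominant pole and positivity margin $\varepsilon>0$ passes an LMI test with one semidefinite block of size $O(L^2/\zeta)$. Here $\zeta$ is a damping ratio and $L$ is $\log(1/\varepsilon)$ plus a conditioning term. A solution gives an exact realization on a semidefinite cone times a second-order cone (Theorems 1 and 2).

**(II) An unconditional lower bound.** No realization on a symmetric cone avoids a power of $1/\zeta$ in the worst case, and the required dimension can be exponential in $n$ (Theorem 3). No minimality assumption or complexity hypothesis is used.

**(III) An exponential gain over internal positivity.** For a third-order family, our realization has $O(\log^4(1/\varepsilon))$ states. Every internally positive one has $\Omega(\varepsilon^{-1/2})$ (Proposition 1).

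Time-domain inequalities have been turned into semidefinite programs before, through polynomial bounds and approximations [1, 5, 20]. Recently, complete sum-of-squares certificates on bounded intervals were obtained in [12]. What is new in (I) is an invariant cone and an exact realization, with a uniform size bound on the whole half-line. Realizations on semidefinite cones were studied for stochastic processes in [16], and [6] shows that they need not exist.

Lower bounds for semidefinite relaxations of constraint satisfaction problems were proved in [15] and recently made exponential in [14]. Our proof of (II) starts from the same type of hard instance [10, 22], but does not use those bounds. It shows instead that slow damping forces a positive semigroup to contain an approximate group action. This reduces the problem to sparse sums of squares, as exact symmetry does in [9].

We do not settle the decidability of external positivity at zero margin. That problem meets number-theoretic obstacles in continuous time [4], although the discrete-time case with simple poles has just been decided [2].

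Section 2 fixes the setting. Section 3 presents the certificate and its limits, Section 4 applies it to design, and Section 5 compares the cones on an example. All longer proofs are in the appendix.

## 2 Preliminaries & Background

### 2.1 Notations

Vectors carry the Euclidean norm and matrices the spectral norm. We write $a\lesssim b$ if $a$ is at most an absolute constant times $b$. For functions on $[0,\infty)$, let

$$\|e\|_{H^1}^2=\int_0^\infty\big(|e|^2+|\dot e|^2\big)\,dt .$$

From $|e(t)|^2=-2\operatorname{Re}\int_t^\infty \bar e\dot e$ and the product rule,

$$\sup_t|e(t)|\le\|e\|_{H^1},\qquad \|e_1e_2\|_{H^1}\le2\|e_1\|_{H^1}\|e_2\|_{H^1}. \tag{2}$$

### 2.2 Symmetric cones

Let $\mathcal A$ be a real linear space of Hermitian matrices that contains $I$ and is closed under squaring. We call $\mathcal K=\{x\in\mathcal A:x\succeq0\}$, or any linearly isomorphic cone, a *symmetric cone* of dimension $\dim\mathcal A$.

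This class contains orthants, semidefinite cones, second-order cones (spanned by $I$ and anticommuting involutions) and all their products. It differs from the usual class only by omitting the exceptional 27-dimensional factor. The space $\mathcal A$ contains $yxy$ for $x,y\in\mathcal A$, as well as all real functions of its elements. The cone $\mathcal K$ is self-dual for the trace inner product [7].

**Definition 1.** A *symmetric-cone realization* of $g$ consists of a symmetric cone $\mathcal K\subset\mathcal A$, elements $b,c\in\mathcal K$ and a linear map $\mathbf A$ on $\mathcal A$ such that

$$e^{\mathbf At}\mathcal K\subset\mathcal K,\qquad g(t)=\operatorname{tr}(c\,e^{\mathbf At}b)\qquad(t\ge0).$$

The least possible $\dim\mathcal A$ is denoted by $N(g)$. When $\mathcal K$ must be an orthant, we write $N_+(g)$.

Thus $N_+(g)$ is the minimal order of an internally positive realization. If the test of [11] succeeds, then $N(g)\le n$.

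### 2.3 Positive systems

We consider single-input single-output systems with $n\ge2$. Remark 2 treats several inputs and outputs.

**Assumption 1.** $A$ has an algebraically simple real eigenvalue $-\alpha$, and all other eigenvalues have smaller real part.

Put $A_0=A+\alpha I$ and scale time so that $\|A_0\|\le1$. Let $\Pi$ be the spectral projector onto $\ker A_0$, and let $f(t)=e^{\alpha t}g(t)=Ce^{A_0t}B$. With $\lambda$ ranging over the nonzero eigenvalues of $A_0$, define the *margin*, *gap* and *damping ratio*

$$\varepsilon=\inf_{t\ge0}\frac{f(t)}{\|C\|\|B\|},\qquad \delta=\min_\lambda|\operatorname{Re}\lambda|,\qquad \zeta=\min_\lambda\frac{|\operatorname{Re}\lambda|}{|\lambda|}.$$

Note that $\delta\le\zeta\le1$, and that $\zeta=1$ if all poles are real. For a minimal realization, $\varepsilon>0$ just means that $g>0$ on $[0,\infty)$. Finally, let

$$M=\sup_{|\operatorname{Im}z|\le\frac\zeta2\operatorname{Re}z}e^{\delta\operatorname{Re}z/4}\,\|e^{A_0z}-\Pi\|,\qquad L=\log\frac{2M}{\varepsilon\delta}. \tag{3}$$

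**Lemma 1.** We have $1\le M\le n(24/\delta)^n$. If $A$ is diagonalizable, $M$ is at most the condition number of any eigenvector matrix.

Hence $L\lesssim n\log(2/\delta)+\log(1/\varepsilon)$. Stiffness and non-normality enter only through logarithms.

## 3 Semidefinite positivity

For integers $J,q\ge1$, let

$$\mathcal V_{J,q}=\operatorname{span}\{1,\ t^ie^{-2^jt}:\ 0\le i\le q,\ |j|\le J\},\qquad m=1+(2J+1)(q+1).$$

Choose a real basis $\psi=(\psi_1,\dots,\psi_m)^{\mathsf T}$ with $\psi_1\equiv1$ and all other entries decaying. Then $\dot\psi=H\psi$ with $H=\operatorname{blkdiag}(0,H_1)$. For a symmetric matrix $X=(x_{ij})$, set

$$e_{C,X}(t)=C(e^{A_0t}-\Pi)B-\big(\psi(t)^{\mathsf T}X\psi(t)-x_{11}\big).$$

The certificate is

$$X\succeq0,\qquad \|e_{C,X}\|_{H^1}\le C\Pi B-x_{11}. \tag{4}$$

The function $e_{C,X}$ is linear in $(C,X)$ and lies in a fixed finite-dimensional space of decaying exponential polynomials. The second condition is therefore one second-order cone constraint, whose Gram matrix is obtained from a Lyapunov equation.

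**Theorem 1 (Certificate for external positivity).** Let Assumption 1 hold, and let $\mathcal C_{J,q}$ be the convex cone of all $C$ for which (4) has a solution.

1. If $C\in\mathcal C_{J,q}$, then $g$ has a realization of order at most $m(m+1)+n-1$ on the product of the $m\times m$ semidefinite cone and one second-order cone. In particular, (1) is externally positive.
2. The cone $\mathcal K_{J,q}=\{x\in\mathbb R^n: Cx\ge0\text{ for all }C\in\mathcal C_{J,q}\}$ contains $B$ and is invariant under $e^{At}$ for $t\ge0$.

The cone $\mathcal K_{J,q}$ is determined by $(A,B)$, so no search over cones is needed. The next result shows that small values of $J$ and $q$ suffice.

**Theorem 2 (Completeness).** There is an absolute constant $c_0$ with the following property. If Assumption 1 holds and $\varepsilon>0$, then (4) has a solution whenever

$$J\ge c_0L,\qquad q\ge c_0J/\zeta .$$

Consequently, $m\lesssim L^2/\zeta$ suffices, and $N(g)\lesssim n+L^4/\zeta^2$.

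The proof factors the analytic continuation of $f-\varepsilon/2$ in a sector. The factor stays bounded even when zeros of $f$ approach the real axis, and this is why the margin costs only a logarithm. The factor is then approximated in $\mathcal V_{J,q}$, and the second-order cone absorbs the error exactly.

**Remark 1.** Suppose a minimal system satisfies Assumption 1, has relative degree $r\ge2$, and has $g>0$ on $(0,\infty)$. Then the test can be applied to $\tilde g=(d/dt+s_0)^{r-1}g$, which is again linear in $C$.

For large $s_0$, $\tilde g$ is strictly positive. Indeed, $g,\dots,g^{(r-1)}$ are nonnegative near zero with $g^{(r-1)}(0)>0$, and away from zero they are bounded by a multiple of $g$. Cascading with $r-1$ first-order lags recovers $g$ and adds an orthant factor to the cone.

**Remark 2.** For several inputs and outputs, apply (4) to each entry. Intersecting the cones $\mathcal C_{J,q}$ over the columns of $B$ and dualizing gives one invariant cone that serves all entries.

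### 3.1 Restrictiveness & Necessity

The factor $1/\zeta$ in Theorem 2 can be exponentially large. This is not a defect of (4).

**Theorem 3 (Lower bound).** For every $\sigma\in(0,1/2]$ there is $\gamma>0$ such that, for all large integers $\nu$, some system satisfying Assumption 1 has

$$(1-\sigma)e^{-t}\le g(t)\le(1+\sigma)e^{-t}\qquad(t\ge0),$$

$$n\le\nu/\gamma,\qquad L\le\nu/\gamma,\qquad \zeta\ge2^{-\nu/\gamma},\qquad\text{and}\qquad N(g)\ge2^{\gamma\nu}.$$

In particular, $N(g)\ge2^{\gamma^2n}$ and $N(g)\ge\zeta^{-\gamma^2}$.

**Corollary 1.** Let $\zeta_n\in(0,1]$. Consider the systems satisfying Assumption 1 with positive margin, order at most $n$, $L\le n$ and $\zeta\ge\zeta_n$. The supremum of $N(g)$ over this class is polynomially bounded in $n$ if and only if $1/\zeta_n$ is.

*Proof.* Sufficiency is Theorem 2. For necessity, pass to a subsequence on which $\log(1/\zeta_n)/\log n\to\infty$. Apply Theorem 3 with $\nu=\lfloor\gamma\min\{n,\log_2(1/\zeta_n)\}\rfloor$. ∎

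The main step towards Theorem 3 is the following lemma. It converts an arbitrary positive realization of a nearly periodic sequence into a sum of squares with few frequencies.

**Lemma 2.** Let $F:\mathbb Z\to[1/2,3/2]$ have period $Q\ge2$, and let $\eta\in(0,1]$. Let $\mathcal K$ be a symmetric cone of dimension $N$, let $b,c\in\mathcal K$, and let $\Phi$ be linear with $\Phi\mathcal K\subset\mathcal K$. Put $Z=\lceil10QN/\eta\rceil$, and suppose that $f_k=\operatorname{tr}(c\,\Phi^kb)$ satisfies

$$f_k\le2,\qquad |f_k-F(k)|\le Z^{-43}k\qquad(k\ge0).$$

Then there are a set $\Sigma\subset\mathbb Z_Q$ with $|\Sigma|\le N$ and functions $h_i:\mathbb Z_Q\to\mathbb C$ with Fourier support in $\Sigma$ such that $\big|F-\sum_i|h_i|^2\big|\le\eta$.

It is classical that the undamped part of a positive map acts by automorphisms. Lemma 2 is a quantitative substitute for this fact. Its losses are polynomial in $N$, and it needs no spectral gap for $\Phi$.

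## 4 Design of externally positive systems

Since (4) is jointly convex in $(C,X)$, it can be imposed while $C$ is optimized. Examples are the nearest externally positive model with given poles, in the $H_2$ or $H_\infty$ norm, and monotone tracking with a Youla parameter whose poles are fixed. The conservatism vanishes quickly.

**Corollary 2.** Fix $(A,B)$ under Assumption 1. Let $\mathcal D$ be a bounded convex set of output matrices, one of which has positive margin, and let $\varphi:\mathcal D\to[0,1]$ be convex. Consider the infimum of $\varphi$ over the externally positive members of $\mathcal D$. As $\eta\to0$, replacing external positivity by (4) with $m=O(\log^2(1/\eta))$ raises this infimum by at most $\eta$.

*Proof.* Let $C_1\in\mathcal D$ have positive margin, and let $C\in\mathcal D$ be externally positive. Then $(1-\eta)C+\eta C_1$ has margin at least a fixed multiple of $\eta$, and cost at most $\varphi(C)+\eta$. Apply Theorem 2. ∎

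## 5 Case study

Consider the third-order family with real poles

$$g_\varepsilon(t)=e^{-t}\big(1-(1-\varepsilon)\,t\,e^{1-t}\big),\qquad 0\le\varepsilon\le1/16 .$$

The bracket has minimum $\varepsilon$, attained at $t=1$.

**Proposition 1.** For $0<\varepsilon\le1/16$,

$$N(g_\varepsilon)\lesssim\log^4(1/\varepsilon),\qquad N_+(g_\varepsilon)\ge\frac1{8\sqrt\varepsilon}.$$

Moreover, $N(g_\varepsilon)\to\infty$ as $\varepsilon\to0$, and $g_0$ has no symmetric-cone realization.

So for small $\varepsilon$, the second-order cone test fails on this family, and internal positivity is exponentially more expensive than (4). The last assertion shows that the positive margin in Theorem 2 cannot be dropped. Its proof uses transcendence, as does the obstruction in [6].

## 6 Conclusion

One semidefinite cone and one second-order cone certify every strictly positive impulse response with a simple dominant pole. The certificate is convex in the output matrix and has polynomial size when the inverse damping ratio is polynomially bounded. Outside that regime, no symmetric cone gives polynomial size in the worst case.

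The exponents of $1/\zeta$ in our upper and lower bounds differ, and the exact growth of $N(g_\varepsilon)$ is unknown. We also do not know whether products of second-order cones alone can achieve polylogarithmic dependence on the margin.

# Appendix

## A Proof to Lemma 1

At $z=0$ we get $M\ge\|I-\Pi\|\ge1$. In the sector of (3), every nonzero eigenvalue satisfies $\operatorname{Re}(\lambda z)\le-\delta\operatorname{Re}z/2$. This proves the diagonalizable case.

In general, write $e^{A_0z}-\Pi$ as a Cauchy integral over the boundary of the union of the discs of radius $\delta/8$ around the nonzero eigenvalues. On this contour, $|e^{sz}|\le e^{-\delta\operatorname{Re}z/4}$ and

$$\|(sI-A_0)^{-1}\|\le\frac{\|sI-A_0\|^{n-1}}{|\det(sI-A_0)|}\le3^{n-1}(8/\delta)^n.$$

The contour has length at most $2\pi n\delta/8$, and the bound follows. ∎

## B Proof to Theorem 1

Put $e=e_{C,X}$ and $\rho=C\Pi B-x_{11}$, so that

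$$f=\psi^{\mathsf T}X\psi+(\rho+e).$$

The first term is the output $\operatorname{tr}(XY)$ of $\dot Y=HY+YH^{\mathsf T}$ with $Y(0)=\psi(0)\psi(0)^{\mathsf T}$. This flow preserves the semidefinite cone.

For the second term, let $E$ be the span of the time shifts of $e$. Its dimension is at most $(n-1)+m(m+1)/2-1$. Shifts do not increase the $H^1$ norm, so the flow $(\rho,v)\mapsto(\rho,v(\cdot+t))$ preserves the second-order cone

$$\{(\rho,v)\in\mathbb R\times E:\|v\|_{H^1}\le\rho\}.$$

By (4), the initial state $(\rho,e)$ lies in this cone. By (2), the output $\rho+v(0)$ is nonnegative on it. Taking the direct sum and subtracting $\alpha I$ from the generator proves item 1.

If $(C,X)$ satisfies (4), then so does $(Ce^{A_0\tau},e^{H^{\mathsf T}\tau}Xe^{H\tau})$ for $\tau\ge0$: the value $\rho$ is unchanged and $e$ is shifted. Hence $\mathcal K_{J,q}$ is invariant. It contains $B$ because $CB\ge0$ on $\mathcal C_{J,q}$. ∎

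## C Proof to Theorem 2

Normalize $\|B\|=\|C\|=1$, so that $f\ge\varepsilon$ on $[0,\infty)$ and $\varepsilon\le1$. Put

$$f_\infty=C\Pi B,\qquad r=\varepsilon/8,\qquad \kappa=2^{-J},\qquad \phi=\arctan(\zeta/2).$$

Then $0.45\zeta\le\phi\le\zeta/2$. Let $\Omega=\{z:|\arg(z+r)|<\phi\}$.

**Step 1: a bounded factor.** Let $u=f-\varepsilon/2$. Since $|\dot f|\le2$ on $[-r,0]$, we have $u\ge\varepsilon/4$ on $[-r,\infty)$. By (3), $\|\Pi\|\le2M$ and $|u|\le4M$ on $\overline\Omega$. Also, $u(z)\to u_\infty=f_\infty-\varepsilon/2>0$ as $z\to\infty$ in $\overline\Omega$. Thus $u$ has finitely many zeros in $\Omega$, and they occur in non-real conjugate pairs $z_k,\bar z_k$, listed with multiplicity.

The map $\chi(z)=(z+r)^{\pi/(2\phi)}$ sends $\Omega$ conformally onto the right half-plane. Define

$$b_k(z)=\frac{\chi(z)-\chi(z_k)}{\chi(z)+\overline{\chi(z_k)}},\qquad v(z)=\frac{u(z)}{\prod_kb_k(z)\overline{b_k(\bar z)}} .$$

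The function $v$ is analytic and zero-free in $\Omega$, and positive on the real axis. Since $|b_k|=1$ on the boundary, including infinity, the maximum principle gives $|v|\le4M$. Hence $h_0=\sqrt v\,\prod_kb_k$ is analytic in $\Omega$, with $|h_0|\le2\sqrt M$, and $|h_0(t)|^2=u(t)$ for $t\ge0$.

As $|e^{-\kappa z}|<2$ in $\Omega$, the function

$$h(z)=h_0(z)\,e^{-\kappa z/2}\,(2-e^{-\kappa z})^{1/2}$$

is analytic there, and $|h(z)|\le4\sqrt M e^{-\kappa\operatorname{Re}z/2}$. For $t\ge0$,

$$f-\frac\varepsilon2=|h|^2+u_\infty(1-e^{-\kappa t})^2+e_1,\qquad e_1=(f-f_\infty)(1-e^{-\kappa t})^2. \tag{5}$$

Both $|f-f_\infty|$ and $|\dot f|$ are at most $Me^{-\delta t/4}$. Therefore $|e_1|+|\dot e_1|\le2M\kappa(1+t)e^{-\delta t/4}$, and

$$\|e_1\|_{H^1}\lesssim M\kappa\,\delta^{-3/2}. \tag{6}$$

**Step 2: $h$ as a superposition of exponentials.** The function $G(w)=e^{\kappa(w-r)/2}h(w-r)$ is bounded by $4\sqrt M$ for $|\arg w|<\phi$. Rotating the ray of integration to $\arg w=\mp3\phi/4$ continues its Laplace transform analytically, with

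$$|\hat G(s)|\lesssim\frac{\sqrt M}{\zeta|s|}\qquad\text{for }|\arg s|\le\frac\pi2+\frac\phi2 .$$

Invert the transform along the rays $s=\kappa/4+ye^{\pm i(\pi+\phi)/2}$, $y\ge0$, on which $|s|\ge\kappa/5$. Using $h(t)=e^{-\kappa t/2}G(t+r)$ and substituting $\lambda=\kappa/2-s$, we obtain

$$h(t)=\int_\Lambda e^{-\lambda t}\,d\mu(\lambda),\qquad |d\mu|\lesssim\frac{\sqrt M}{\zeta\kappa}\,e^{-r\operatorname{Re}\lambda}\,|d\lambda|, \tag{7}$$

where $\Lambda=\{\kappa/4+ye^{\pm i(\pi-\phi)/2}:y\ge0\}$. On $\Lambda$,

$$\operatorname{Re}\lambda\ge\kappa/4,\qquad \operatorname{Re}\lambda\ge\zeta|\lambda|/5 .$$

**Step 3: approximating one exponential.** We use geometrically spaced interpolation nodes, as in [17]. For $\lambda\in\Lambda$, let

$$D(s)=\prod_{|j|\le J}\Big(\frac{s-2^j}{s+2^j}\Big)^q,\qquad R_\lambda(s)=\frac{(1-\lambda)D(\lambda)D(s)}{(s+\lambda)(s+1)} .$$

Since $D(\lambda)D(-\lambda)=1$, the residue of $R_\lambda$ at $-\lambda$ is one. So $R_\lambda$ is the Laplace transform of $e^{-\lambda t}-p_\lambda(t)$, where $p_\lambda$ is a decaying element of the complexification of $\mathcal V_{J,q}$. This difference vanishes at $t=0$, because $R_\lambda(s)=O(s^{-2})$. As $|D(i\omega)|=1$, Plancherel's theorem gives

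$$\|e^{-\lambda t}-p_\lambda\|_{H^1}=\frac{|1-\lambda|\,|D(\lambda)|}{\sqrt{2\operatorname{Re}\lambda}} . \tag{8}$$

Every factor of $D(\lambda)$ has modulus at most one. If $|\lambda|\le2^J$, some $|j|\le J$ satisfies $1\le2^j/|\lambda|\le4$. For this $j$,

$$\Big|\frac{\lambda-2^j}{\lambda+2^j}\Big|^2=1-\frac{4\cdot2^j\operatorname{Re}\lambda}{|\lambda+2^j|^2}\le1-\frac{16}{25}\cdot\frac\zeta5\le1-\frac\zeta8 .$$

Hence $|D(\lambda)|\le e^{-q\zeta/16}$ for $|\lambda|\le2^J$.

**Step 4: the certificate.** Put $p=\int p_\lambda\,d\mu$ and $\Theta=\sqrt M\,\zeta^{-1}\kappa^{-3/2}(r\zeta)^{-2}$. In (7), bound $e^{-r\operatorname{Re}\lambda}$ by the square of $e^{-r\zeta|\lambda|/10}$. One factor gives

$$\int_\Lambda(1+|\lambda|)e^{-r\zeta|\lambda|/10}|d\lambda|\lesssim(r\zeta)^{-2},$$

and the other controls the range $|\lambda|>2^J$. Together with (8), this yields

$$\|h\|_{H^1},\ \|p\|_{H^1}\lesssim\Theta,\qquad \|h-p\|_{H^1}\lesssim\Theta\big(e^{-q\zeta/16}+e^{-r\zeta2^J/10}\big).$$

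Each of $M,1/\varepsilon,1/\delta,1/\zeta$ is at most $e^L$, and $r\zeta\ge e^{-L}/4$. By (2),

$$\big\||h|^2-|p|^2\big\|_{H^1}\lesssim e^{12L}\,2^{3J}\Big(e^{-q\zeta/16}+\exp(-2^Je^{-L}/40)\Big). \tag{9}$$

Recall that $L\ge\log2$. If $J\ge c_0L$ and $q\ge c_0J/\zeta$ for a large absolute constant $c_0$, then the left sides of (6) and (9) are both at most $\varepsilon/4$.

The functions $\operatorname{Re}p$, $\operatorname{Im}p$ and $1-e^{-\kappa t}$ belong to $\mathcal V_{J,q}$. Hence there is $X\succeq0$ with

$$\psi^{\mathsf T}X\psi=|p|^2+u_\infty(1-e^{-\kappa t})^2 .$$

Letting $t\to\infty$ shows $x_{11}=u_\infty$, so $C\Pi B-x_{11}=\varepsilon/2$. By (5), $e_{C,X}=e_1+|h|^2-|p|^2$, whose norm is at most $\varepsilon/2$. This is (4). ∎

## D Proof to Lemma 2

**Step 1: removing hidden modes.** Among all realizations of the sequence $(f_k)$ on symmetric cones, take one of least dimension. This only decreases $N$, and we keep the original $Z$.

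Let $P$ be the projection onto the range of $\bar b=\sum_{k<N}\Phi^kb$. By the Cayley–Hamilton theorem, every $\Phi^kb$ lies in $P\mathcal AP$. Each $x\in P\mathcal AP$ satisfies $-a\bar b\preceq x\preceq a\bar b$ for some $a$, so $\Phi$ maps $P\mathcal AP$ into itself. Restricting to this space and replacing $c$ by $PcP$ gives another realization. Minimality therefore forces $\bar b\succ0$.

The adjoint $\Phi^*$ also preserves $\mathcal K$, so likewise $\bar c=\sum_{k<N}\Phi^{*k}c\succ0$. Since $\operatorname{tr}(\bar c\,\Phi^k\bar b)\le2N^2$ for all $k$, the powers of $\Phi$ are bounded.

**Step 2: a Hilbert space contraction.** Put

$$U=QZ^{40},\qquad \varrho=1-1/U,\qquad \Psi=\varrho\Phi,\qquad b_k=\Psi^kb .$$

The matrix $u=U^{-1}\sum_{k\ge0}b_k$ is positive definite and satisfies $\Psi u\preceq u$. After the change of coordinates $x\mapsto u^{-1/2}xu^{-1/2}$, we may assume $u=I$. Then

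$$\Psi I\preceq I,\qquad b_k\preceq UI .$$

Kadison's inequality [13] now holds:

$$(\Psi x)^2\preceq\Psi(x^2). \tag{10}$$

Indeed, write $x=\sum_i\lambda_iP_i$ with spectral projections $P_i$. The matrix $\sum_i\binom{\lambda_i}{1}(\lambda_i\ \ 1)\otimes\Psi P_i$ is positive semidefinite. Increase its lower right block $\Psi I$ to $I$ and take a Schur complement.

Define the functional

$$\omega(x)=U^{-1}\sum_{l\ge0}\operatorname{tr}(c\,\Psi^lx).$$

It is strictly positive on $\mathcal K\setminus\{0\}$, because $\bar c\succ0$, and it satisfies

$$\omega(\Psi x)=\omega(x)-\operatorname{tr}(cx)/U. \tag{11}$$

Since $f_k\le2$, each of $\operatorname{tr}c$, $\operatorname{tr}(cb_k)$, $\omega(I)$ and $\omega(b_k)$ is at most $2$. For the rest of this proof, give $\mathcal A$ the Hilbert norm $\|x\|^2=\omega(x^2)$. By (10) and (11), $\Psi$ is a contraction.

**Step 3: square roots evolve almost orthogonally.** Let $y_k=b_k^{1/2}$ and $d_k=y_{k+1}-\Psi y_k$. Then $\|y_k\|^2\le2$. By (10) and operator monotonicity of the square root,

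$$0\preceq d_k\preceq y_{k+1}\preceq\sqrt U\,I.$$

By Cauchy–Schwarz, $\omega(y_k)\le2$ and $\operatorname{tr}(cy_k)\le2$. So (11) gives

$$\sum_{k<U}\omega(d_k)=\omega(y_U)-\omega(y_0)+U^{-1}\sum_{k<U}\operatorname{tr}(cy_k)\le4 .$$

Therefore $\sum_{k<U}\|d_k\|^2\le4\sqrt U$, and hence $\sum_{k<U}\|d_k\|\le2U^{3/4}$.

Take a polar decomposition $\Psi=W|\Psi|$ with $W$ orthogonal. Since $(1-s)^2\le1-s^2$ on $[0,1]$,

$$\|(\Psi-W)y_k\|^2\le\|y_k\|^2-\|\Psi y_k\|^2\le\|y_k\|^2-\|y_{k+1}\|^2+3\|d_k\| .$$

The sum over $k<U$ is at most $8U^{3/4}$. Another application of Cauchy–Schwarz gives

$$\sum_{k<U}\|y_{k+1}-Wy_k\|\le5U^{7/8}.$$

Divide $[0,U)$ into blocks of length $T=QZ^2$. Some block contributes at most $5TU^{-1/8}\le5QZ^{-3}$ to this sum. If it starts at $k_0$ and $y=y_{k_0}$, then $Q$ divides $k_0$ and

$$\|y_{k_0+\tau}-W^\tau y\|\le5QZ^{-3}\qquad(0\le\tau<T). \tag{12}$$

**Step 4: recovering $F$.** Consider the quadratic form

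$$q(x)=\frac QU\sum_{l\ge0}\operatorname{tr}\big(c\,\Psi^{lQ}(x^2)\big),\qquad 0\le q(x)\le Q\|x\|^2 .$$

We have $q(y_k)=(Q/U)\sum_l\varrho^{k+lQ}f_{k+lQ}$. Put $\theta=Q/(U(1-\varrho^Q))\ge1$. The hypothesis on $f_k$ and the bound $\sum_jj\varrho^j\le U^2$ give

$$|q(y_k)-\theta\varrho^kF(k)|\le QUZ^{-43}=Q^2Z^{-3}.$$

By (12), $|q(y_{k_0+\tau})-q(W^\tau y)|\le15Q^2Z^{-3}$. Also $\varrho^{k_0}\ge1/4$ and $1-\varrho^\tau\le T/U=Z^{-38}$. Thus the form $\tilde q=q/(\theta\varrho^{k_0})$ satisfies $\tilde q\le4Q\|\cdot\|^2$ and

$$|F(\tau)-\tilde q(W^\tau y)|\le65Q^2Z^{-3}\qquad(0\le\tau<T). \tag{13}$$

**Step 5: rounding the frequencies.** Diagonalize $W$ in a complex orthonormal basis, with eigenvalues $e^{2\pi i\xi_a/Q}$. Then

$$\tilde q(W^\tau y)=\sum_{a,a'}G_{aa'}e^{2\pi i(\xi_a-\xi_{a'})\tau/Q},\qquad G\succeq0,\qquad \sum_{a,a'}|G_{aa'}|\le8QN .$$

Modulo one, the $N$ numbers $\xi_a$ leave a gap of length at least $1/N$. After adding a common constant, we can write $\xi_a=k_a+\vartheta_a$ with $k_a\in\mathbb Z$ and $0\le\vartheta_a\le1-1/N$.

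Fix $0\le\tau<Q$ and average (13) over the times $\tau+lQ$, $0\le l<Z^2$. This leaves $F(\tau)$ unchanged and multiplies $G$ entrywise by the positive semidefinite matrix

$$\Gamma_{aa'}=Z^{-2}\sum_{l<Z^2}e^{2\pi il(\vartheta_a-\vartheta_{a'})}.$$

Now replace each $\xi_a$ by $k_a$. If $\vartheta=\vartheta_a-\vartheta_{a'}\neq0$, the corresponding term changes by at most

$$|G_{aa'}|\cdot\frac{2\pi|\vartheta|}{2Z^2\operatorname{dist}(\vartheta,\mathbb Z)}\le|G_{aa'}|\,\frac{\pi N}{Z^2}.$$

Terms with $\vartheta=0$ do not change. The entrywise product of $G$ and $\Gamma$ is positive semidefinite, so the resulting function is a sum of squared moduli with frequencies in $\Sigma=\{k_a\bmod Q\}$. Its distance from $F$ is at most

$$65Q^2Z^{-3}+8\pi QN^2Z^{-2}<\eta . \qquad ∎$$

## E Proof to Theorem 3

**Step 1: the periodic function.** Let $\Delta=\lceil512/\sigma\rceil^2$ and $\ell=\Delta\nu$. Choose $\ell$ triples $E_i\subset\{1,\dots,\nu\}$ and signs $a_i$ independently and uniformly. Write $x^I=\prod_{j\in I}x_j$ and $p(x)=\sum_ia_ix^{E_i}$.

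We use the theorem of Grigoriev and Schoenebeck [10, 22]. For fixed $\Delta$ there is $\gamma_1>0$ such that, with probability tending to one, the following holds for $d=\lfloor\gamma_1\nu\rfloor$. There is a linear functional $\tilde{\mathbb E}$ on real functions of degree at most $2d$ on $\{\pm1\}^\nu$ with

$$\tilde{\mathbb E}1=1,\qquad \tilde{\mathbb E}\,w^2\ge0\ \text{ for }\deg w\le d,\qquad \tilde{\mathbb E}\,a_ix^{E_i}=1\ \text{ for all }i .$$

Positivity on $(1\pm x^I)^2$ shows that $|\tilde{\mathbb E}x^I|\le1$ for $|I|\le d$.

By Hoeffding's inequality and a union bound, also $|p|\le2\sqrt\Delta\,\nu$ on $\{\pm1\}^\nu$ with probability tending to one. By multilinearity, this bound extends to $[-1,1]^\nu$. Fix an instance with both properties.

Put $Q=3^\nu$, $z_j(t)=e^{2\pi i3^{j-1}t/Q}$, and

$$F(t)=1-\frac{\sigma}{2\sqrt\Delta\,\nu}\,p\big(\operatorname{Re}z_1(t),\dots,\operatorname{Re}z_\nu(t)\big).$$

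Then $|F-1|\le\sigma$ for all real $t$. Every element of $\mathbb Z_Q$ has a unique expansion $\sum_j\epsilon_j3^{j-1}$ with $\epsilon_j\in\{-1,0,1\}$. We call $\{j:\epsilon_j\ne0\}$ its *support*.

**Step 2: $F$ has no sparse approximate sum of squares.** Suppose that $|F-S|\le2^{-\nu}$ on $\mathbb Z_Q$, where $S=\sum_i|h_i|^2$ and all $h_i$ have frequencies in $\Sigma$. We claim that $|\Sigma|^2\ge2^{d-4}$. Assume otherwise.

We use a random restriction. Choose $V\subset\{1,\dots,\nu\}$ uniformly, and let $\ell_V$ be the number of $i$ with $E_i\subset V$. Since $\ell_V\le\ell$ has mean $\ell/8$, we have $\ell_V\ge\ell/16$ with probability at least $1/16$. The probability that $V$ contains a support of size greater than $d$ of some element of $\Sigma-\Sigma$ is at most $|\Sigma|^22^{-d}<1/16$. So we can fix $V$ such that $\ell_V\ge\ell/16$ and $V$ contains no such support.

For $x\in\{\pm1\}^\nu$, consider the Riesz product

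$$R_x=\prod_{j\in V}(1+x_j\operatorname{Re}z_j)=2^{-|V|}\Big|\prod_{j\in V}(1+x_jz_j)\Big|^2 .$$

Let $\langle\cdot\rangle$ denote the mean over $\mathbb Z_Q$. By uniqueness of the ternary expansion, $\langle R_x\rangle=1$ and

$$\langle FR_x\rangle=1-\frac{\sigma}{16\sqrt\Delta\,\nu}\sum_{E_i\subset V}a_ix^{E_i}.$$

Therefore

$$\tilde{\mathbb E}\langle FR_x\rangle\le1-\sigma\sqrt\Delta/256\le-1. \tag{14}$$

On the other hand, put $t_I=\sum_{j\in I}3^{j-1}$. Parseval's identity gives

$$\langle SR_x\rangle=2^{-|V|}\sum_i\sum_{k\in\mathbb Z_Q}\Big|\sum_{I\subset V}\hat h_i(k-t_I)\,x^I\Big|^2 .$$

If $I$ and $I'$ have nonzero coefficients in the same inner sum, then $t_I-t_{I'}\in\Sigma-\Sigma$. Its support is $I\triangle I'\subset V$, so $|I\triangle I'|\le d$. Multiplying an inner sum by one of its monomials leaves its modulus unchanged and reduces its degree to at most $d$. Thus $\langle SR_x\rangle$ has degree at most $d$ and is a sum of squares of real polynomials of degree at most $d$. In particular, $\tilde{\mathbb E}\langle SR_x\rangle\ge0$.

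Since $R_x\ge0$ has mean one, the polynomial $\langle(S-F)R_x\rangle$ is bounded by $2^{-\nu}$ on the cube. Its degree is at most $d$. By Parseval and Cauchy–Schwarz, the absolute values of its coefficients sum to at most $2^{-\nu/2}$. Hence $\tilde{\mathbb E}\langle FR_x\rangle\ge-2^{-\nu/2}$, which contradicts (14) and proves the claim.

**Step 3: the system.** Let $\beta=2^{-172\nu}$ and

$$f(t)=1+e^{-\beta t}(F(t)-1),\qquad g(t)=e^{-t}f(t).$$

Then $|f-1|\le\sigma$. Expanding the products of cosines gives

$$f(t)=1+\sum_{j=1}^{4\ell}w_je^{-\beta t}\cos\omega_jt,\qquad 0<|\omega_j|<\pi,\qquad \sum_j|w_j|\le\sqrt\Delta .$$

So $g$ has a realization of order $1+8\ell$ in which $A_0$ is normal, $\|A_0\|\le4$ and $\|B\|\|C\|\le1+\sqrt\Delta$. After scaling time, $M=1$ and $\zeta\ge\delta=\beta/4$. The margin is bounded below by a constant depending only on $\sigma$. Hence $n$, $L$ and $\log(1/\zeta)$ are all $O(\nu)$.

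Suppose $g$ has a symmetric-cone realization of order $N\le2^\nu$. Apply Lemma 2 with $\Phi=e^{\mathbf A+I}$ and $\eta=2^{-\nu}$. For large $\nu$ we have $Z\le2^{4\nu}$, so

$$|f(k)-F(k)|\le\beta k\le Z^{-43}k .$$

Lemma 2 and Step 2 then give $N\ge2^{d/2-2}$. Therefore $N(g)\ge\min\{2^\nu,2^{d/2-2}\}$, and the theorem follows for sufficiently small $\gamma$. ∎

## F Proof to Proposition 1

The family has realizations with fixed $(A,B)$, bounded $C$ and $\zeta=1$. The upper bound thus follows from Theorem 2.

For $N_+$, we use the steepest increase theorem of O'Cinneide and Yao [23]: if $g$ is a phase-type density of order $N$, then $g(t)/t^{N-1}$ is nonincreasing on $(0,\infty)$. An internally positive realization of an integrable $g$ becomes a phase-type representation of $g/\int g$ after deleting inaccessible states and rescaling the others. So the theorem applies with $N=N_+(g_\varepsilon)$.

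Take $s=4\sqrt\varepsilon\le1$. Since $1-(1+s)e^{-s}\ge s^2/4$,

$$e^{Ns}\ge(1+s)^{N-1}\ge\frac{g_\varepsilon(1+s)}{g_\varepsilon(1)}\ge\frac{19}{4e}>e^{1/2}.$$

Hence $N\ge1/(8\sqrt\varepsilon)$.

Finally, fix $N\ge1$. Let $\mathcal S_N$ be the set of real $a$ for which $e^{-t}(1-ate^{-t})$ has a symmetric-cone realization of order at most $N$. This set is semialgebraic over $\mathbb Q$, by the Tarski–Seidenberg theorem and three facts:

- Up to isomorphism, there are finitely many symmetric cones of dimension at most $N$, each semialgebraic over $\mathbb Q$ [7].
- Invariance under $e^{\mathbf At}$ is equivalent to $\langle y,\mathbf Ax\rangle\ge0$ for all $x\in\mathcal K$ and $y\in\mathcal K^*$ with $\langle y,x\rangle=0$ [21].
- Two impulse responses of orders at most $N$ and $3$ agree if their first $N+3$ Taylor coefficients do.

Nonnegativity gives $0\in\mathcal S_N\subset(-\infty,e]$. So $\sup\mathcal S_N$ is an algebraic number that is at most $e$. Since $e$ is transcendental, it is strictly smaller. Hence $a=(1-\varepsilon)e$ lies outside $\mathcal S_N$ for all sufficiently small $\varepsilon\ge0$. ∎
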